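\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notations}[thm]{Conventions}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Eventual identities on arbitrary $F$-manifolds:\\ Euler fields and Jacobi structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} David and Strachan characterized the eventual identities of an $F$-manifold by an overdetermined system, which has been solved for semi-simple and for regular $F$-manifolds. We study this system on an arbitrary holomorphic $F$-manifold. If an Euler field exists, the eventual identities are the invertible power series in it whose coefficients are infinitesimal automorphisms. In general, near a generic point, their eigenvalues are the non-vanishing functions on a Jacobi manifold, and Dubrovin's duality is a conformal change of the Jacobi structure. Every Jacobi manifold occurs. We also show that a germ is formally isomorphic to all its duals exactly when it has a formal Euler field vanishing at the base point. The same holds for convergent series in the generically semi-simple case and at generic points.

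\section{Introduction}

Dubrovin \cite{dubrovin} associated to a Frobenius manifold a second multiplication, by dividing the first one by the Euler field. Manin \cite{manin} asked which vector fields can play this role on an $F$-manifold. In this paper all manifolds and tensor fields are holomorphic.

\begin{defn}\cite{HM,manin} i) An $F$-manifold $(M,\circ,e)$ is a manifold with a commutative, associative multiplication $\circ$ on $TM$, with unit $e$, such that
\begin{equation}\label{fman}
L_{X\circ Y}(\circ)=X\circ L_Y(\circ)+Y\circ L_X(\circ)
\end{equation}
for all vector fields $X,Y$. A vector field $E$ is an Euler field if $L_E(\circ)=\circ$. A vector field $S$ is an infinitesimal automorphism if $L_S(\circ)=0$.

ii) An invertible vector field $\E$ is an eventual identity if $X*Y=X\circ Y\circ\E^{-1}$ satisfies (\ref{fman}). The $F$-manifold $M^{\E}=(M,*,\E)$ is called the dual of $M$ with respect to $\E$.
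\end{defn}

The main theorem of David and Strachan \cite{DS} states that the eventual identities are the invertible solutions of
\begin{equation}\label{char}
L_V(\circ)(X,Y)=[e,V]\circ X\circ Y,
\end{equation}
and that $M$ is in turn the dual of $M^{\E}$ with respect to $e$. As they point out in \cite{DS2}, this system is overdetermined and the existence of solutions is not clear. They solved it at semi-simple points. Perletti and Strachan \cite{PS} solved it on regular $F$-manifolds, where the structure constants are constant in the coordinates of \cite{DH}, and showed that the dual multiplication has the same normal form. Further characterizations in the regular case are given in \cite{ALPG}. These results rely on a normal form for $\circ$, which is not available in general. Our aim is to describe the solutions of (\ref{char}), and the resulting duals, without one.

A germ $(M,p)$ is irreducible if the algebra $T_pM$ is local. Every germ is a product of irreducible ones \cite[Theorem 2.11]{hert}, and eventual identities and duals decompose accordingly \cite{DS}. So we lose nothing by considering irreducible germs. The flow of $e$ preserves $\circ$, hence multiplication by a vector field $V$ has a single eigenvalue $\phi_V(t)$ at the point reached from $p$ in time $t$. We call an Euler field $E$ normalized if $E(p)$ is nilpotent. This can be arranged by adding a constant multiple of $e$.

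\begin{thm}\label{main} Let $(M,p)$ be an irreducible germ of an $F$-manifold.

i) $M$ has an Euler field if and only if $\phi_{\E}$ is non-constant for some eventual identity $\E$.

ii) Let $E$ be a normalized Euler field. The eventual identities are exactly the series
\begin{equation}\label{series}
\E=\sum_{k\geq0}S_k\circ E^k,
\end{equation}
where the $S_k$ are infinitesimal automorphisms, $S_0(p)$ is invertible, and $|S_k|\leq C^{k+1}$ on some neighbourhood of $p$, for some $C$. The $S_k$ are uniquely determined by $\E$.

iii) Let $M$ be generically semi-simple. If it has a normalized Euler field $E$, the eventual identities are the fields $\phi(E)$, with $\phi\in\C\{t\}$ and $\phi(0)\neq0$. If it has no Euler field, they are the non-zero constant multiples of $e$.
\end{thm}

Our second result needs no Euler field. Let $\EE$ be the space of germs at $p$ of all solutions of (\ref{char}), invertible or not, and let $\NN\subset\EE$ consist of the nilpotent ones. We call $M$ everywhere irreducible if all its tangent algebras are local. Multiplication by $V$ then has a single eigenvalue $\lambda_V$, which is a holomorphic function on $M$. Away from a nowhere dense analytic set, every $F$-manifold is locally a product of everywhere irreducible ones \cite[Proposition 2.6, Theorem 2.11]{hert}.

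A Jacobi structure \cite{lich} on a manifold $P$ is a Lie bracket on functions of the form
$$
\{f,g\}=\Lambda(df,dg)+fR(g)-gR(f),
$$
where $\Lambda$ is a bivector field and $R$ is a vector field. Its conformal change by a non-vanishing function $h$ is the bracket $h^{-1}\{hf,hg\}$.

\begin{thm}\label{jacobi} i) Let $M$ be everywhere irreducible. For $p$ in an open dense subset of $M$ there is a submersion $\pi:(M,p)\to(P,0)$ onto a germ of a Jacobi manifold, such that $V\mapsto\lambda_V$ induces an isomorphism
$$
\EE/\NN\cong\pi^*\OO_{P,0}
$$
of algebras and of Lie algebras. The Jacobi structure of $M^{\E}$ is the conformal change of that of $M$ by $\lambda_{\E}$. An Euler field exists near $p$ if and only if $R(0)\neq0$.

ii) Every germ of a Jacobi manifold arises in this way.
\end{thm}

For semi-simple and regular $F$-manifolds the space $P$ of each irreducible factor is a line, and every dual is locally isomorphic to $M$. It is natural to ask whether the duality is always locally trivial, at least up to a constant rescaling of $\circ$. Theorem \ref{jacobi} shows that it is not: the duals of a single germ can depend on infinitely many parameters (Corollary \ref{wild}). The third result says when the duality is trivial.

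\begin{thm}\label{duals} Let $(M,p)$ be an irreducible germ of dimension $n$.

i) If $M$ has an Euler field vanishing at $p$, then $(M^{\E},p)\cong(M,p)$ for every eventual identity $\E$. If $M$ has any Euler field, this holds for every $\E$ such that $\E-e$ vanishes to order $n$ at $p$.

ii) The following are equivalent:
\begin{itemize}
\item[a)] every dual of $(M,p)$ is formally isomorphic to $(M,p)$;
\item[b)] the dual with respect to $2e$ is formally isomorphic to $(M,p)$;
\item[c)] there is a formal Euler field vanishing at $p$.
\end{itemize}

iii) The equivalence in ii) holds with convergent isomorphisms and Euler fields if $M$ is generically semi-simple. It also does so if $M$ is everywhere irreducible and $p$ lies in a certain open dense subset.
\end{thm}

Two questions are left open. We do not know whether iii) holds at the remaining points, and we do not treat the $C^\infty$ category, where (\ref{char}) also characterizes eventual identities.

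The paper is organized as follows. In Section \ref{euler} we prove Theorem \ref{main} {\it i), ii)} by taking residues along the flow of $e$. In Section \ref{spectrum} we translate (\ref{char}) into contact geometry and prove Theorem \ref{main} {\it iii)}. There we also solve (\ref{char}) on the cyclic $F$-manifolds of \cite{AL}, which extends the solution of \cite{PS}. Section \ref{jacobi-sect} contains the proof of Theorem \ref{jacobi}. In Section \ref{dual-sect} we prove Theorem \ref{duals} and give examples.

\section{Eventual identities and Euler fields}\label{euler}

In this Section $(M,p)$ is an irreducible germ of dimension $n$.

\begin{notations}{\rm We write $V'=[e,V]$, and $V_s$ for the pull-back of $V$ by the time $s$ flow of $e$. Since $L_e(\circ)=0$, the map $V\mapsto V'$ is a derivation, the map $V\mapsto V_s$ is multiplicative, and both preserve $\EE$. We have $\frac{d}{ds}V_s=V_s'$, and $V_s(p)$ has eigenvalue $\phi_V(s)$. We put $\Res=\frac{1}{2\pi i}\oint_{|s|=\epsilon}ds$, with $\epsilon$ small. The maximal ideal of $\OO_{M,p}$ is $\mm$. A vector field vanishes to order $k$ at $p$ if its components lie in $\mm^k$.}
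\end{notations}

We start with the algebraic properties of $\EE$. The first part of the Lemma is in \cite{DS} for invertible solutions, and in \cite{CLS,PS} without invertibility.

\begin{lem}\label{algebra} i) The space $\EE$ is closed under multiplication, inversion and Lie brackets.

ii) The space $\EE$ is the same for $M$ and for any dual $M^{\E}$.
\end{lem}

\begin{proof} Put $\mu_w(X,Y)=w\circ X\circ Y$ and $D(V)=L_V(\circ)-\mu_{V'}$, so that $\EE=\ker D$. By (\ref{fman}),
\begin{equation}\label{leibniz}
D(U\circ V)=U\circ D(V)+V\circ D(U).
\end{equation}
This gives closure under products and inverses. If $L_V(\circ)=\mu_w$ for some $w$, then evaluation at $(e,e)$ gives $w=V'$, so $V\in\EE$. For $U\in\EE$ and any $w$ we have
$$
L_U\mu_w=\mu_{[U,w]+2U'\circ w}.
$$
Hence $L_{[U,V]}(\circ)$ has the form $\mu_w$ when $U,V\in\EE$, and $[U,V]\in\EE$. Likewise $L_U(*)=L_U\mu_{\E^{-1}}$ has the form $\mu_w$. The tensors $\mu_w$ are the same as the tensors $w*X*Y$, so $U$ solves (\ref{char}) on $M^{\E}$. The opposite inclusion follows because $M$ is a dual of $M^{\E}$.
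\end{proof}

Since (\ref{char}) is linear, its solutions are also closed under uniform limits and under integration over a parameter. If $V_1,\dots,V_r\in\EE$ are nilpotent at $p$, their eigenvalues are small near $p$. So $f(V_1,\dots,V_r)$ converges and lies in $\EE$ for every convergent power series $f$. The Euler fields are the $E\in\EE$ with $E'=e$, and the infinitesimal automorphisms are the $S\in\EE$ with $S'=0$.

The next Lemma is used in all three theorems.

\begin{lem}\label{key} Let $U\in\EE$ be such that $U(p)$ is nilpotent and $U'(p)$ is invertible. For $V\in\EE$ put $J_s=\int_0^sV_\sigma\,d\sigma$ and
\begin{equation}\label{primitive}
W=-\Res\left(J_s\circ U_s^{-1}\circ U_s'\right).
\end{equation}
Then $W\in\EE$ and $W'=V$. Moreover, $W(p)=0$ if $U(p)=0$, or if $V$ vanishes to order $n$ at $p$.
\end{lem}

\begin{proof} The function $\phi_U$ has a simple zero at $0$. Choose $\epsilon$ small, and then a small neighbourhood of $p$. On this neighbourhood, for $|s|=\epsilon$, the eigenvalues of $s^{-1}U_s$ lie in a fixed disc not containing $0$. So $U_s$ is invertible there and $W\in\EE$. Also
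$$
\Omega_s:=U_s^{-1}\circ U_s'=s^{-1}e+\frac{d}{ds}\log(s^{-1}U_s)
$$
with a single-valued logarithm, so $\Res\Omega_s=e$. We have $\Omega_s'=\frac{d}{ds}\Omega_s$ and $J_s'=V_s-V=\frac{d}{ds}J_s-V$. Therefore
$$
W'=-\Res\Big(\frac{d}{ds}(J_s\circ\Omega_s)-V\circ\Omega_s\Big)=V.
$$
If $U(p)=0$, then $U_s(p)$ is $s$ times an invertible element. So $\Omega_s(p)$ has a simple pole, while $J_s(p)=O(s)$. In general multiplication by $U_s(p)$ has determinant $\phi_U(s)^n$, so $\Omega_s(p)$ has a pole of order at most $n$. If $V$ vanishes to order $n$, then $J_s(p)=O(s^{n+1})$. In both cases the integrand of (\ref{primitive}) at $p$ is holomorphic for $|s|\leq\epsilon$, and $W(p)=0$.
\end{proof}

{\bf Proof of Theorem \ref{main} {\it i), ii)}.} If $E$ is a normalized Euler field, then $E_s=E+se$, and $E+e$ is an eventual identity with $\phi_{E+e}(t)=t+1$. Conversely, suppose that $\phi_{\E}$ is non-constant. Choose a small $s_0$ at which its derivative is non-zero. Lemma \ref{key}, with $U=\E_{s_0}-\phi_{\E}(s_0)e$ and $V=e$, gives an Euler field. This proves {\it i)}.

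For {\it ii)}, let $V\in\EE$. We work on a neighbourhood of $p$ on which the eigenvalues of $E$ have modulus at most $\epsilon/4$. Define
\begin{equation}\label{coeff}
S_k=\Res\left(V_s\circ E_s^{-k-1}\right)\in\EE.
\end{equation}
Then $|S_k|\leq C^{k+1}$ for some $C$. Also $S_k'=\Res\frac{d}{ds}(V_s\circ E_s^{-k-1})=0$, so $S_k$ is an infinitesimal automorphism. For $|s|=\epsilon$ the eigenvalues of $E\circ E_s^{-1}$ have modulus at most $1/3$. Hence
$$
\sum_{k\geq0}E^k\circ E_s^{-k-1}=(E_s-E)^{-1}=s^{-1}e
$$
uniformly, and $\sum S_k\circ E^k=\Res(s^{-1}V_s)=V$.

Conversely, let the $S_k$ be infinitesimal automorphisms with $|S_k|\leq C^{k+1}$. Since $E(p)$ is nilpotent, $V=\sum S_k\circ E^k$ converges uniformly near $p$, so $V\in\EE$. For small $s$ we have $V_s=\sum S_j\circ E_s^j$, and $\Res E_s^{j-k-1}=\delta_{jk}e$. So (\ref{coeff}) holds, which proves uniqueness. Finally, $V(p)$ is invertible exactly when $S_0(p)$ is. \hfill$\square$

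\begin{rem}{\rm By Lemmas \ref{algebra} and \ref{key}, the dual $M^{\E}$ has an Euler field if and only if $[\E,V](p)$ is invertible for some $V\in\EE$. So formula (\ref{series}), applied on a suitable dual, gives all eventual identities of $M$, unless all brackets of elements of $\EE$ are nilpotent at $p$.}
\end{rem}

\section{Eventual identities and the analytic spectrum}\label{spectrum}

Let $\circ$ be a commutative, associative multiplication on $TM$ with unit $e$, such that $T_pM$ is local. For the moment we do not assume (\ref{fman}). Choose coordinates $(t,x)$ with $e=\partial_t$. The hypersurface $K=\{\xi\in T^*M:\xi(e)=1\}$ carries the contact form $\theta=dt+\sum y_idx_i$. A function $H$ on $K$ defines the contact vector field
$$
X_H=\Big(H-\sum y_iH_{y_i}\Big)\partial_t+\sum H_{y_i}\partial_{x_i}-\sum(H_{x_i}-y_iH_t)\partial_{y_i},
$$
which is characterized by $\theta(X_H)=H$ and $i_{X_H}d\theta=H_t\theta-dH$. We have
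\begin{equation}\label{contact}
\{F,G\}:=\theta([X_F,X_G])=X_F(G)-F_tG,\qquad X_{FG}=FX_G+GX_F-FG\,\partial_t.
\end{equation}
A vector field $V$ on $M$ defines the function $H_V(\xi)=\xi(V)$. These functions satisfy $\{H_U,H_V\}=H_{[U,V]}$ and $(H_V)_t=H_{V'}$.

The analytic spectrum $L\subset K$ is defined by the ideal $I$ generated by the functions $H_UH_V-H_{U\circ V}$. It has one point over $p$, and we take germs at this point. The map $V\mapsto H_V$ identifies the algebra of germs of vector fields with $\OO_K/I$ \cite{hert}.

For any ideal $I$ put $N(I)=\{H:X_H(I)\subset I\}$. We call $I$ involutive if $N(I)$ contains $1$ and $I$. By (\ref{contact}) it suffices to check this on generators. The first claim below is the theorem of Hertling, Manin and Teleman \cite{HMT} in contact form.

\begin{lem}\label{normalizer} Condition (\ref{fman}) holds if and only if $I$ is involutive. In that case $V\mapsto H_V$ is an isomorphism $\EE\cong N(I)/I$ of algebras and of Lie algebras.
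\end{lem}

\begin{proof} Let $\delta(F):I\to\OO_K/I$ be the $\OO_K$-linear map $G\mapsto X_F(G)$. Since $X_{H_W}(H_U)=H_{[W,U]}+H_{W'}H_U$, we find
$$
\delta(H_W)(H_UH_V-H_{U\circ V})=-D(W)(U,V),
$$
with $D$ as in Lemma \ref{algebra}. So $H_W\in N(I)$ if and only if $D(W)=0$. In particular $\delta(1)=0$ is equivalent to $L_e(\circ)=0$, which follows from (\ref{fman}). Assume it. Then $\delta$ is a derivation, by (\ref{contact}). It vanishes on the generators of $I$ exactly when (\ref{leibniz}) holds, that is, when (\ref{fman}) holds. In that case $\delta$ descends to $\OO_K/I$, and its kernel is both $N(I)/I$ and the image of $\EE$.
\end{proof}

From now on $(M,p)$ is an irreducible germ of an $F$-manifold. Recall that a vector field preserving an ideal also preserves its radical.

\begin{prop}\label{lagrange} Suppose that $d\theta$ vanishes on the smooth part of $L_{red}$. If $M$ has a normalized Euler field $E$, then $\EE=\C\{E\}\oplus\NN$. If it has no Euler field, then $\EE=\C e\oplus\NN$.
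\end{prop}

\begin{proof} We first show that $V\in\EE$ is nilpotent if $\phi_V=0$. Put $H=H_V$. The field $X_H$ is tangent to $L_{red}$, so
\begin{equation}\label{first}
dH=H_t\,\theta
\end{equation}
on the smooth part of $L_{red}$. Since $\partial_t$ preserves $I$, we have $L_{red}=\C\times L'$, where $L'$ lies in $(x,y)$-space. Suppose that $H\not\equiv0$ on $L_{red}$. By curve selection there is a holomorphic arc $\sigma(z)$ in $L'$, starting at the base point and smooth in $L'$ for $z\neq0$, such that $g(t,z)=H(t,\sigma(z))\not\equiv0$. By (\ref{first}), $g_z=a(z)g_t$, where $a(z)dz=\sigma^*\sum y_idx_i$. Also $g(t,0)=\phi_V(t)=0$. Comparing powers of $z$ gives $g\equiv0$, a contradiction. So $H\in\sqrt I$ and $V$ is nilpotent.

Now let $V\in\EE$ be arbitrary. If $E$ exists, then $\phi_E(t)=t$, and the above applies to $V-\phi_V(E)$. Otherwise $\phi_V$ is constant, by Theorem \ref{main} {\it i)} applied to an invertible field $V+ce$. Then the above applies to $V-\phi_V(0)e$.
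\end{proof}

{\bf Proof of Theorem \ref{main} {\it iii)}.} Over the semi-simple locus, $L$ is the union of the graphs of the differentials of canonical coordinates. This part of $L$ is dense, so Proposition \ref{lagrange} applies. A nilpotent vector field vanishes on the semi-simple locus, so $\NN=0$. \hfill$\square$

\medskip

The next Lemma shows that $\EE$ depends only on the transversal singularity of $L$.

\begin{lem}\label{stable} Let $I_0$ be an ideal on a contact germ $(K_0,\theta_0)$. On $K=K_0\times\C^{2l}$ put $\theta=\theta_0+\sum\eta_adw_a$ and $I=(I_0,\eta_1,\dots,\eta_l)$. Then $I$ is involutive if and only if $I_0$ is, and in that case $N(I)/I\cong N(I_0)/I_0$.
\end{lem}

\begin{proof} We have $X_{\eta_a}=\partial_{w_a}$, which preserves $I$. If $H$ is a function on $K_0$, its contact field on $K$ is its contact field on $K_0$ plus $H_t\sum\eta_a\partial_{\eta_a}$. So $H\in N(I)$ if and only if $H\in N(I_0)$. This gives the first claim. Let $H\in N(I)$ be arbitrary. From $X_H(\eta_a)=-H_{w_a}+\eta_aH_t$ we get $H_{w_a}\in I$. So all Taylor coefficients of $H|_{\eta=0}$ of positive degree in $w$ lie in $I_0$. By Krull's intersection theorem, $H\equiv H|_{w=\eta=0}$ modulo $I$.
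\end{proof}

An irreducible germ is cyclic \cite{AL} if $T_pM\cong\C[z]/(z^n)$. It need not have an Euler field, and the type of its tangent algebras may vary. The splitting used below goes back to Givental \cite{giv} in the reduced case.

\begin{prop}\label{cyclic} Let $(M,p)$ be cyclic and $n\geq2$. Then Proposition \ref{lagrange} applies, and there is a non-zero $f\in\C\{a,b\}$, with square-free part $f_{red}$, such that
$$
\NN\cong f_{red}\,\C\{t,a,b\}/(f).
$$
\end{prop}

\begin{proof} An ideal stable under a coordinate derivative is generated by functions independent of that coordinate, again by Taylor expansion and Krull's theorem. So $I$ comes from an ideal $I'$ on the symplectic $(x,y)$-space, of dimension $2k$ with $k=n-1$. This ideal is closed under Poisson brackets. Its quotient is Cohen--Macaulay of dimension $k$, because it is free over $\C\{x\}$. The embedding dimension of the quotient is at most $k+1$, because $T_pM$ has one generator.

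If $k>1$, then $I'$ contains a function $\eta$ with non-zero differential. Take it as a Darboux coordinate, with conjugate $w$. Then $\partial_wI'\subset I'$, so $I'$ is generated by $\eta$ and an ideal in the other $2k-2$ variables. This ideal has the same properties, with $k-1$ in place of $k$. We repeat until $k=1$, where the ideal is principal. After adding a function of $(x,y)$ to $t$ we obtain
$$
\theta=dt+b\,da+\sum\eta_jdw_j,\qquad I=(f(a,b),\eta).
$$
Thus $d\theta$ vanishes on the smooth part of $L_{red}$, and $\EE\cong N((f))/(f)$ by Lemma \ref{stable}. If $H\in(f_{red})$, then $X_H$ preserves $(f_{red})$, by (\ref{contact}). It therefore preserves the ideal of each irreducible factor of $f$, and so it preserves $(f)$. Hence every nilpotent element of $\C\{t,a,b\}/(f)$ lies in $\EE$.
\end{proof}

For a regular $F$-manifold with one Jordan block we can take $f=b^n$. The eventual identities then depend on one function of one variable and $n-1$ functions of two variables, as found in \cite{PS}.

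\section{Duality and Jacobi structures}\label{jacobi-sect}

In this Section we prove Theorem \ref{jacobi}.

\medskip

{\bf Proof of Theorem \ref{jacobi} {\it i)}.} The map $V\mapsto\lambda_V$ is an algebra homomorphism on $\EE$, with kernel $\NN$. For $q\in M$ let $r(q)$ be the dimension of the span of the covectors $d\lambda_V(q)$, where $V$ runs over the solutions of (\ref{char}) near $q$. The function $r$ is bounded and lower semi-continuous, so it is locally constant on an open dense set. Let $p$ lie in this set. Choose $V_1,\dots,V_r\in\EE$, nilpotent at $p$, such that $\pi=(\lambda_{V_1},\dots,\lambda_{V_r})$ is a submersion to $(P,0)=(\C^r,0)$.

For $V\in\EE$, the form $d\lambda_V$ lies in the span of the $d\lambda_{V_i}$ at all points near $p$. So $\lambda_V\in\pi^*\OO_{P,0}$. Conversely, $\pi^*f$ is the eigenvalue of $f(V_1,\dots,V_r)\in\EE$. Thus $\EE/\NN\cong\OO_{P,0}$.

For $U\in\EE$ the field $X_{H_U}$ preserves $\sqrt I$. By (\ref{contact}), $\NN$ is therefore a Lie ideal, and $\OO_{P,0}$ inherits a Lie bracket. Equation (\ref{char}) says that $g\mapsto\{f,g\}+\{1,f\}g$ is a derivation for every $f$. In particular $R=\{1,\cdot\}$ is a vector field. The expression $\{f,g\}-fR(g)+gR(f)$ is skew-symmetric and a derivation in $g$, so it defines a bivector field. Hence the bracket is a Jacobi structure.

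The dual has the same space $\EE$, and the eigenvalue of $V$ for $*$ is $\lambda_V/\lambda_{\E}$. This gives the conformal change. Finally, $R(\lambda_V)=\lambda_{V'}$. So an Euler field gives $R(\lambda_E)=1$. Conversely, if $R(0)\neq0$, then some $V_i'(p)$ is invertible, and Lemma \ref{key} gives an Euler field. \hfill$\square$

\medskip

For part {\it ii)} we first realize $P$ inside a contact manifold, and then build an $F$-manifold from the result. Contact realizations are known in the smooth category \cite{CMS,ST}. We need a holomorphic version with an additional property, so we give a proof. It uses Weinstein's formula for a symplectic realization \cite{wein} and the path space computation of \cite{CF}.

\begin{lem}\label{realization} Let $(P,0)$ be a germ of a Jacobi manifold. There exist a contact germ $(Q,\theta_Q)$ of dimension at least $3$, a submersion $\rho:Q\to P$ preserving brackets, and functions $m_1,\dots,m_r$ on $Q$ vanishing at the base point, such that
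\begin{equation}\label{commutant}
\rho^*\OO_P=\{h\in\OO_Q:\ X_h(m_j)=0\ \text{for all }j\}.
\end{equation}
\end{lem}

\begin{proof} Let $N=\dim P$. To $f\in\OO_P$ associate $\hat f(u)=u_0f(u_1/u_0,\dots,u_N/u_0)$, defined near $(1,0,\dots,0)\in\C^{N+1}$. There is a unique Poisson bracket with $\{\hat f,\hat g\}=\widehat{\{f,g\}}$ \cite{lich}. Its coefficients $B_{ij}=\{u_i,u_j\}$ are homogeneous of degree one. We sum over repeated indices.

For small $\xi\in\C^{N+1}$, let $\gamma(\tau)$, $0\leq\tau\leq1$, solve $\dot\gamma_j=\xi_iB_{ij}(\gamma)$ with $\gamma(0)=u$. On the space with coordinates $(u,\xi,v,q)$, where $v,q\in\C$, put
$$
\Omega=\int_0^1d\xi_j\wedge d\gamma_j(\tau)\,d\tau+dv\wedge dq.
$$
This form is closed. At $\xi=0$ it is $d\xi_j\wedge du_j+dv\wedge dq$ plus terms in $d\xi\wedge d\xi$, so it is symplectic. Define $Y_H$ by $i_{Y_H}\Omega=-dH$. We compute $Y_F$ for a function $F=F(u)$.

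A tangent vector in the $(u,\xi)$ directions is a pair $(\delta\xi,\delta\gamma(\tau))$ satisfying
\begin{equation}\label{linear}
\delta\dot\gamma_j=\delta\xi_iB_{ij}+\xi_i\,\partial_kB_{ij}\,\delta\gamma_k.
\end{equation}
For small $\xi$ there is a unique pair of a path $b(\tau)$ and a constant $c$ with
$$
\dot b_k+\xi_i\,\partial_kB_{ij}\,b_j=c_k,\qquad b(0)=dF(u),\qquad b(1)=0,
$$
since this is so for $\xi=0$. Put $\delta\xi=c$ and $\delta\gamma_j=b_iB_{ij}$. The difference of the two sides of (\ref{linear}) is then
$$
\xi_ib_l\big(\{u_i,B_{lj}\}-\{B_{il},u_j\}-\{u_l,B_{ij}\}\big),
$$
which vanishes by the Jacobi identity. So we have a tangent vector $Y$. For any other solution $(\delta'\xi,\delta'\gamma)$ of (\ref{linear}),
$$
\frac{d}{d\tau}(b_k\,\delta'\gamma_k)=\delta\xi_k\,\delta'\gamma_k-\delta'\xi_k\,\delta\gamma_k.
$$
Integrating gives $i_Y\Omega=-dF$, so $Y=Y_F$. It follows that
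$$
Y_F(u_j)=\{F,u_j\},\qquad Y_F(\gamma_j(1))=0.
$$
Put $\bar u_j=\gamma_j(1)$. By counting dimensions, the fields $Y_{u_j}$ span the kernel of the submersion $(\bar u,v,q)$.

The form $\Omega$ has degree one for $Z=u_j\partial_{u_j}+v\partial_v$. So $\theta_Q=i_Z\Omega$ is a contact form on $Q=\{u_0=1\}$. A function $h$ on $Q$ extends to a function $H$ of degree one. The field $Y_H$ projects to $X_h$ along the orbits of $Z$, and the contact bracket corresponds to the Poisson bracket. Hence $\rho=(u_1,\dots,u_N)$ preserves brackets. As the $m_j$ we take the functions of degree zero
$$
\bar u_1/\bar u_0,\ \dots,\ \bar u_N/\bar u_0,\qquad v/\bar u_0,\qquad q.
$$
They are killed by $Y_F$ for $F=F(u)$. Conversely, suppose that $Y_H$ kills them. Then $H_v=Y_H(q)=0$, and $Y_H(v/\bar u_0)=0$ becomes
$$
H_q+v\,Y_H(\log\bar u_0)=0.
$$
Both $H_q$ and $Y_H(\log\bar u_0)$ are independent of $v$, so both vanish. Thus $Y_H$ kills $\bar u$, $v$ and $q$, and lies in the span of the $Y_{u_j}$. So $H$ depends only on $u$, which proves (\ref{commutant}).
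\end{proof}

In the next Lemma the functions $m_j$ are turned into moduli of the non-reduced structure of an analytic spectrum. Its last step follows the construction of versal Lagrangian maps in \cite{giv}.

\begin{lem}\label{construction} Let $(Q,\theta_Q)$ be a contact germ of dimension $2k+1\geq3$. Let $m_1,\dots,m_r$, $r\geq1$, be functions vanishing at the base point and killed by $X_1$. There is an everywhere irreducible germ $(M,p)$, with a submersion onto $Q$, such that $V\mapsto\lambda_V$ induces an isomorphism of algebras and of Lie algebras
$$
\EE/\NN\cong\mathcal A:=\{h\in\OO_Q:\ X_h(m_j)=0\ \text{for all }j\}.
$$
\end{lem}

\begin{proof} Write $\theta_Q=dt+\sum_{i=1}^ku_{k+i}du_i$, so that $m_j=m_j(u)$. On $K_0=Q\times\C^{2k}$ put
$$
\theta_0=\theta_Q+\frac12\sum_{i=1}^k(z_{k+i}dz_i-z_idz_{k+i}).
$$
Let $d=r+3$ and define
$$
\Pi_j=z_1^{j+1}z_2^{d-j-1},\qquad\Pi=\sum_{i=1}^{2k}z_i^d+\sum_{j=1}^rm_j(u)\Pi_j,\qquad I_0=(\Pi)+(z)^{d+1}.
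$$
The generators of $I_0$ are independent of $t$, and their brackets lie in $(z)^{2d-2}\subset(z)^{d+1}$. So $I_0$ is involutive. Its radical is $(z)$.

\smallskip
{\it Step 1: restriction to $Q$ maps $N(I_0)$ onto $\mathcal A$ and preserves brackets.} Let $H\in N(I_0)$ and $h=H|_Q$. The field $X_H$ preserves $(z)$, so it is tangent to $Q$ and restricts to $X_h$. This gives the claim on brackets. We have $X_H(z_i)\equiv\sum a_{il}z_l$ modulo $(z)^2$, with $a_{il}\in\OO_Q$. Hence
$$
X_H(\Pi)\equiv\sum_jX_h(m_j)\Pi_j+\sum_{i,l}a_{il}\,z_l\,\partial_{z_i}\Pi\mod(z)^{d+1}.
$$
The right side must be a multiple of $\Pi=\frac1d\sum z_i\partial_{z_i}\Pi$. At the base point the forms $\Pi_j$ and $z_l\partial_{z_i}\Pi=d\,z_lz_i^{d-1}$ are multiples of distinct monomials. So they are linearly independent at all nearby points of $Q$, and $X_h(m_j)=0$.

Conversely, let $h\in\mathcal A$ and regard it as a function on $K_0$. Its contact field is $X_h+\frac12h_t\sum z_i\partial_{z_i}$. This field preserves $(z)$ and sends $\Pi$ to $\frac d2h_t\Pi$. So $h\in N(I_0)$.

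\smallskip
{\it Step 2: after stabilization, $I_0$ defines an $F$-manifold.} The $2k$ linear functions
$$
x_i=u_i+z_{k+i},\qquad x_{k+i}=u_{k+i}+z_i\qquad(1\leq i\leq k)
$$
commute. Complete them to linear Darboux coordinates $(x,y)$. Then $\theta_0=dt_0+\sum y_idx_i$, where $t_0-t$ is a quadratic form. The subspaces $z=0$ and $x=0$ are transversal. So $A=\OO_{K_0}/(I_0,t_0,x)$ is a finite-dimensional quotient of $\C\{y\}$. Since $I_0\subset(z)^2$, the elements $1,y_1,\dots,y_{2k}$ are independent in $A$. Complete them to a basis by monomials $g_1(y),\dots,g_l(y)$.

Let $(K,\theta,I)$ be as in Lemma \ref{stable}, with this $l$. Put
$$
\tilde x_i=x_i-\sum_aw_a\frac{\partial g_a}{\partial y_i},\qquad
\tilde\eta_a=\eta_a+g_a,\qquad
\tilde t=t_0-\sum_aw_a\Big(g_a-\sum_iy_i\frac{\partial g_a}{\partial y_i}\Big).
$$
Then $\theta=d\tilde t+\sum y_id\tilde x_i+\sum\tilde\eta_adw_a$. So $K$ is the contact manifold of Section \ref{spectrum} for the germ $M$ with coordinates $(\tilde t,\tilde x,w)$ and $e=\partial_{\tilde t}$.

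The ring $\OO_{K_0}/I_0$ is a free $\OO_Q$-module of finite rank. So $\OO_K/I$ is Cohen--Macaulay of dimension $2k+1+l=\dim M$. Its fibre over the origin $p$ of $M$ is $A$, in which $\tilde\eta_a=g_a$. Therefore $\OO_K/I$ is a free $\OO_{M,p}$-module with basis $1,y_i,\tilde\eta_a$. In other words, $V\mapsto H_V$ is an isomorphism from the germs of vector fields onto $\OO_K/I$. This defines a multiplication with unit $e$ whose ideal is $I$. By Lemmas \ref{normalizer} and \ref{stable}, $M$ is an $F$-manifold and $\EE\cong N(I_0)/I_0$.

Finally, $L_{red}=\{z=\eta=0\}=Q\times\C^l$ projects isomorphically onto $M$. So $M$ is everywhere irreducible and submerses onto $Q$, and $\lambda_V$ is the restriction of $H_V$ to $L_{red}$. Step 1 now gives $\EE/\NN\cong\mathcal A$.
\end{proof}

{\bf Proof of Theorem \ref{jacobi} {\it ii)}.} Take $Q$ and the $m_j$ from Lemma \ref{realization}. They are killed by $X_1$, by (\ref{commutant}). Lemma \ref{construction} gives $(M,p)$ with $\EE/\NN\cong\OO_{P,0}$, through the submersion $M\to Q\to P$. The computations of $\mathcal A$ and of $\EE/\NN$ apply unchanged at all nearby points. So $p$ lies in the open set of part {\it i)}. \hfill$\square$

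\section{Isomorphisms between dual $F$-manifolds}\label{dual-sect}

We now prove Theorem \ref{duals}. The first part uses Moser's path method.

\medskip

{\bf Proof of Theorem \ref{duals} {\it i)}.} Let $E$ be the given Euler field, normalized. Put $V=\E-e$ and $\E(\tau)=e+\tau V$. The field $\E(\tau)$ is an eventual identity for all $\tau\in\C$ with at most one exception. Let $*_\tau$ be the dual multiplication. It suffices to show that the isomorphism class of the germ $(M,*_\tau)$ is locally constant in $\tau$.

We claim that $[\E(\tau),E](p)$ is invertible. Suppose first that $E(p)=0$. Then $X(p)\mapsto[X,E](p)-X(p)$ is a well-defined endomorphism of $T_pM$, and $L_E(\circ)=\circ$ says that it is a derivation. A derivation of a finite-dimensional local $\C$-algebra takes values in the maximal ideal. So $[\E(\tau),E](p)$ has the same eigenvalue as $\E(\tau)(p)$, which is non-zero. Suppose next that $V$ vanishes to order $n$. If $n=1$ we are in the first case. If $n\geq2$, then $[\E(\tau),E](p)=e(p)$. The claim follows.

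Apply Lemma \ref{key} on the $F$-manifold $(M,*_\tau,\E(\tau))$, with $U=E$. This gives $W(\tau)\in\EE$ with
$$
[\E(\tau),W(\tau)]=V,\qquad W(\tau)(p)=0.
$$
By (\ref{primitive}), $W(\tau)$ is holomorphic in $\tau$, locally on a fixed neighbourhood of $p$. Equation (\ref{char}) for $*_\tau$ gives
$$
L_{W(\tau)}(*_\tau)(X,Y)=V*_\tau X*_\tau Y=\E(\tau)^{-2}\circ V\circ X\circ Y=-\frac{d}{d\tau}(X*_\tau Y).
$$
So the flow of the time-dependent field $W(\tau)$ fixes $p$ and identifies the multiplications $*_\tau$ for nearby $\tau$. \hfill$\square$

\medskip

{\bf Proof of Theorem \ref{duals} {\it ii)}.} Clearly a) implies b). Assume b). Then there is a formal diffeomorphism $\Phi$ fixing $p$ with $\Phi^*(\circ)=2\,(\circ)$. By the Poincar\'e--Dulac theorem, its semi-simple part has the form $x_i\mapsto\mu_ix_i$ in suitable formal coordinates. On each space of finite jets of tensors, this linear map acts as the semi-simple part of $\Phi^*$. So it also multiplies $\circ$ by $2$. Thus every monomial $x^\alpha dx_j\,dx_k\,\partial_l$ occurring in $\circ$ satisfies $\mu^\alpha\mu_j\mu_k\mu_l^{-1}=2$. Taking logarithms of moduli shows that
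$$
\hat E=\sum_i\log_2|\mu_i|\;x_i\partial_i
$$
is a formal Euler field. This proves c).

Assume c). Lemma \ref{algebra} holds for formal solutions. So does Lemma \ref{key} when $U(p)=0$, if $\Res$ means the coefficient of $s^{-1}$. Indeed, $U_s=U+sA_s$, where $A_s$ is an invertible power series in $s$ whose coefficients are formal solutions. Since $U^k\to0$ in the $\mm$-adic topology, the expansions of $U_s^{-1}$ and of $\log(e+U\circ(sA_s)^{-1})$ in powers of $U$ converge. Hence again $\Res\Omega_s=e$, and the rest of the proof is unchanged. The proof of {\it i)} now produces formal fields $W(\tau)$ vanishing at $p$, with coefficients holomorphic in $\tau$. They integrate to formal diffeomorphisms, one jet at a time. This proves a). \hfill$\square$

\medskip

{\bf Proof of Theorem \ref{duals} {\it iii)}.} By {\it i)} and {\it ii)}, it suffices to obtain a convergent Euler field vanishing at $p$ from a formal one, $\hat E$.

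Let $M$ be generically semi-simple. In canonical coordinates, (\ref{char}) reads $\partial_jV^i=0$ for $j\neq i$. So over a semi-simple point, (\ref{first}) is a linear consequence of (\ref{char}) for the $1$-jet of $V$. In a chart, take a line $\ell$ through $p$ which is not contained in the non-semi-simple locus. After a ramified covering of $\ell$, the sheets of $L$ over $\ell$ are holomorphic arcs $\sigma_1,\dots,\sigma_n$. The pull-back of (\ref{first}) by $\sigma_i$ is a linear combination, with meromorphic coefficients, of the equations (\ref{char}) along $\ell$. It therefore holds for formal solutions as well.

Thus $\sigma_i^*H_{\hat E}$ is a primitive of $\sigma_i^*\theta$, and converges. These $n$ series are obtained from the components of $\hat E|_\ell$ by a holomorphic matrix whose determinant is not identically zero. So $\hat E|_\ell$ converges, for an open set of lines $\ell$. By Baire's theorem, the homogeneous parts of $\hat E$ of degree $j$ are bounded by $C^{j+1}$ on some ball. A polynomial of degree $j$ grows by at most an exponential factor in $j$ from this ball to the unit ball. Hence $\hat E$ converges.

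For the second case we show that, on an open dense subset of $M$, the $1$-jet of a formal solution of (\ref{char}) is the $1$-jet of a convergent one. This is a standard consequence of Riquier's theory. Rank the derivatives $\partial^\alpha V^i$ first by $|\alpha|$, then lexicographically by $\alpha$, then by $i$. For an open set $O$ in a chart, let $\mathcal P(O)$ be the set of derivatives which occur as the leading term, with coefficient $1$, of a differential consequence of (\ref{char}) on $O$. This set is stable under differentiation and can only grow when $O$ shrinks. By Dickson's lemma, every open set contains an $O$ for which no further growth is possible.

On such an $O$, choose finitely many consequences whose leading terms generate $\mathcal P(O)$. Every consequence reduces to zero modulo these, since a non-zero remainder would enlarge $\mathcal P$ on a smaller open set. So they form a passive orthonomic system equivalent to (\ref{char}). Riquier's existence theorem \cite{riq} states that, for a ranking of this kind, such a system has a convergent solution with any prescribed convergent initial data. The initial data are the values at $p\in O$ of the derivatives not in $\mathcal P(O)$. (See \cite{lem} for the conditions on the ranking.) We prescribe the values given by $\hat E$ in orders at most one, and zero in higher orders. Since the ranking respects the order of derivatives, the solution $U$ has the same $1$-jet as $\hat E$.

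Thus $U(p)=0$ and $U'(p)=e(p)$. Lemma \ref{key}, with $V=e$, gives a convergent Euler field vanishing at $p$. \hfill$\square$

\begin{ex}{\rm Let $M$ be the base of a semi-universal unfolding $F$ of an isolated hypersurface singularity $f$. The map $X\mapsto X(F)$ identifies vector fields with functions on the critical space, and the Euler field $E$ corresponds to $F$ \cite{hert}. The germ is irreducible and generically semi-simple, so its eventual identities are the fields $\phi(E)$. Let $\psi$ be the primitive of $1/\phi$ with $\psi(0)=0$. Then $X(\psi(F))=X(F)/\phi(F)$, so $M^{\phi(E)}$ is the $F$-manifold of the singularity $\psi(f)$.

The vector $E(p)$ is the class of $f$ in its Jacobian algebra. By Theorem \ref{duals} and Saito's theorem \cite{saito}, all duals are isomorphic to $M$ if and only if $f$ is quasi-homogeneous in suitable coordinates.}
\end{ex}

We end by showing that the Euler field cannot be dropped from Theorem \ref{duals} {\it i)}, even at generic points and even if rescalings are allowed. Germs without Euler fields are discussed in \cite{hert,BH}. In the example below there is none near any point.

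\begin{cor}\label{wild} There is an everywhere irreducible $F$-manifold $M$, with a point $p$, which has the following properties.

i) $M$ has no Euler field near any point, but one of its duals has an Euler field near $p$.

ii) For every $k$ there is an eventual identity $\E$ such that $\E-e$ vanishes to order $k$ at $p$, and $(M^{\E},p)$ is not isomorphic to $(M^{ce},p)$ for any constant $c\neq0$.

iii) The germ $(M,p)$ has pairwise non-isomorphic duals indexed by the convergent series $\psi(z)=1+z+O(z^2)$.
\end{cor}

\begin{proof} Apply Theorem \ref{jacobi} {\it ii)} to $P=\C^2$ with the Poisson bracket $\{a,b\}=1$. Here $R=0$, so there is no Euler field near any point of a small representative. If $\lambda_{\E}=h$, the Jacobi structure of $M^{\E}$ has bivector $h\Lambda$ and vector field
$$
R_h=\{h,\cdot\}=h\Lambda(d\log h,\cdot).
$$
Isomorphic germs of $F$-manifolds have isomorphic Jacobi structures. For $h=1+a$ we have $R_h(0)\neq0$, which proves {\it i)}.

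Choose $V\in\EE$ with $\lambda_V=ab$. Then $V^n(p)=0$, so $V^{nk}$ vanishes to order $k$. For $\E=e+V^{nk}$ the field $R_h$ is not identically zero, while it is zero for constant $h$. This proves {\it ii)}.

For {\it iii)}, take $\E=\psi(V)$, so that $h=\psi(ab)$. An isomorphism between two such Jacobi structures preserves $h\Lambda$ and $R_h$, hence also $d\log h$. Since $h(0)=1$, it preserves both $h$ and $\Lambda$. So it is a symplectic map taking $\psi_1(ab)$ to $\psi_2(ab)$. By the uniqueness of the Birkhoff normal form, $\psi_2(z)=\psi_1(\pm z)$. The linear terms agree, so $\psi_1=\psi_2$.
\end{proof}

\end{document}
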